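# Algebraic semigroups on surfaces and on the affine three-space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify irreducible algebraic semigroups of dimension two over an algebraically closed field of characteristic zero. We assume neither a unity nor commutativity, and the surface need not be normal, affine or complete. In particular, we find all associative polynomial multiplications on the plane. We also list all dominant associative polynomial multiplications without unity on the affine three-space.

## 1. Introduction

Fix an algebraically closed field $\mathbb K$ of characteristic zero. By an *algebraic semigroup* we mean an irreducible variety $S$ with an associative morphism $S\times S\to S$, $(x,y)\mapsto x*y$. It is a *monoid* if it has a unity, and it is *dominant* if the products are dense in $S$. Classifying such structures on $\mathbb A^n$ means solving the associativity equation in polynomial maps, up to a change of coordinates. General references are [Br2, Pu].

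Associative polynomials on the line have long been known, see e.g. [MM]. In [Br2], Brion describes the semigroup structures on curves and on complete varieties. Smooth projective surfaces are studied further in [Li].

For affine varieties of higher dimension, the existing classifications concern monoids. Commutative monoids on $\mathbb A^2$ and $\mathbb A^3$ are found in [ABZ]. Monoids on normal affine surfaces are classified in [DZ] and [Bi], and normal affine monoids of corank one in [Za]. The list of monoids on $\mathbb A^3$ is completed in [AAZ]. These works rest on the open group of invertible elements. Without a unity, to our knowledge, no classification was available even for the plane.

Here we solve the problem in dimension two. Proposition 1 provides a substitute for the group of invertible elements in any dominant semigroup. Theorem 1 classifies all two-dimensional algebraic semigroups. For normal surfaces, the main new family is parametrized by curves with an effective $\mathbb Q$-divisor, see Proposition 2. Theorem 2 gives explicit formulas for all associative polynomial multiplications on $\mathbb A^2$. Theorem 3 lists the dominant multiplications without unity on $\mathbb A^3$; together with [AAZ], it gives all dominant ones. Non-dominant multiplications on $\mathbb A^3$ are not classified here.

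## 2. Dominant semigroups and the open cell

We often write $xy$ for $x*y$. The *opposite* semigroup has the product $y*x$. Let $S_k$ be the closure of the set of products of $k$ elements. The $S_k$ form a decreasing chain of irreducible ideals, and $S_kS_l$ is dense in $S_{k+l}$.

A *retraction* is a morphism from a variety onto a subvariety that is the identity on this subvariety. A retract of $S$ is closed and irreducible, and it is normal if $S$ is normal. For an idempotent $e$, the sets $Se$, $eS$ and $eSe$ are retracts, and $eSe$ is a monoid with unity $e$.

We use two known facts. Some power of any element of $S$ lies in a subgroup of $S$ [BR]. The invertible elements of a monoid form an open algebraic group, and a product is invertible only if its factors are [Br2].

The next statement is a version of the Rees–Suschkewitsch decomposition. Related results are in [Pu] for affine semigroups and in [Br2] for minimal ideals.

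**Proposition 1.** *A dominant semigroup $S$ contains an idempotent $e$ such that $SeS$ is dense. Let $G$ be the group of invertible elements of $M=eSe$, and put*
$$X=\{x\in Se\mid ex=e\},\qquad Y=\{y\in eS\mid ye=e\}.$$
*Then the product map $X\times G\times Y\to S$ is an isomorphism onto the open set $U=\{s\in S\mid ese\in G\}$.*

*Proof.* Let $W$ be the set of $a\in S$ for which $\dim\overline{aS}$ is maximal. It is open, by semicontinuity of fibre dimension for the map $(a,s)\mapsto(a,as)$. Since $S$ is dominant, the pairs $(a,b)$ with $ab\in W$ and $ba\in W$ form a dense open subset of $S\times S$.

For such a pair, maximality gives $\overline{abS}=\overline{aS}$ and $\overline{baS}=\overline{bS}$. So left multiplication by $s=ab$ maps $\overline{aS}$ dominantly to itself, and
$$s\in\overline{aS}=\overline{s^kS}\qquad\text{for all }k\geqslant1 .$$
Thus $s\in\overline{sS}$ for general $s\in S$. Moreover, if $s^k$ lies in a subgroup with unity $e$, then $eS=s^kS$, so $e\in W$. Fix one such $e$.

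The open set $\{s\mid se\in W\}$ contains $e$. Hence for general $s$ we have $s\in\overline{sS}=\overline{seS}$. This proves that $SeS$ is dense.

Let $s=ab\in U$ with $a\in Se$ and $b\in eS$, and put $g=ese=(ea)(be)$. Both $ea$ and $be$ are invertible in $M$, so
$$sg^{-1}s=a(be)(be)^{-1}(ea)^{-1}(ea)b=s .$$
By density, $s=s(ese)^{-1}s$ on all of $U$. It follows that $s\mapsto(sg^{-1},g,g^{-1}s)$, where $g=ese$, is a morphism $U\to X\times G\times Y$ inverse to the product map. ∎

**Definition 1.** Let a monoid $M$ act on an irreducible variety $S$ on the right, with the unity acting identically. Let $f\colon S\to M$ be a dominant morphism with $f(x\cdot m)=f(x)m$. Then
$$x*y=x\cdot f(y)$$
is associative. We call $S$ a *one-sided semigroup over $M$*.

The image of $f$ meets the group of invertible elements, so $f(e)=1$ for some $e\in S$. Such an $e$ is a right unity, and $m\mapsto e\cdot m$ identifies $M$ with the retract $e*S$.

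**Corollary 1.** *In the notation of Proposition 1, we have $\dim S=\dim X+\dim M+\dim Y$, and the following holds.*

*(a) If $M$ is a group, then $S=X\times M\times Y$ and $(x,g,y)*(x',g',y')=(x,\,g(yx')g',\,y')$. Here $yx'=e$ if one of $X$, $M$, $Y$ is a point.*

*(b) If $Y$ is a point, then $S$ is one-sided over $M$. If $X$ is a point as well, then $S=M$.*

*Proof.* In (a) we have $U=S$. In (b) we have $U\subseteq Se$, so $S=Se$ and $xy=x(ey)$; take $f(y)=ey$. ∎

## 3. Preliminaries on monoids, gradings and polynomial rings

### 3.1. Monoids and curves

Let $M$ be a monoid with group of invertible elements $G$. By [Br1], there is a closed normal affine subgroup $H\subseteq G$ such that $G/H$ is an abelian variety, the closure $N$ of $H$ in $M$ is affine, and
$$M\cong G\times^HN. \tag{1}$$
The group $H$ may be disconnected.

A dominant semigroup of dimension one is either a monoid or has the product $x*y=x$ or $x*y=y$. A one-dimensional monoid is a group or a monomial curve $\operatorname{Spec}\mathbb K[\Lambda]$, where $\Lambda\subseteq\mathbb Z_{\geqslant0}$ is a numerical semigroup [Br2]. So the only normal one that is not a group is $\mathbb M=(\mathbb K,\times)$. Actions of $\mathbb M$ on an affine variety correspond to $\mathbb Z_{\geqslant0}$-gradings of its algebra of functions.

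### 3.2. Graded surfaces

We need the Dolgachev–Pinkham–Demazure presentation [De, FZ]. Let $A=\bigoplus_{i\geqslant0}A_i$ be a normal finitely generated domain of dimension two, and let $0\ne f\in A_1$. There is a unique $\mathbb Q$-divisor $D$ on the smooth curve $C=\operatorname{Proj}A$ such that
$$A_i=H^0(C,\lfloor iD\rfloor)f^i\qquad\text{for all }i\geqslant 0.$$
Either $C=\operatorname{Spec}A_0$, or $A_0=\mathbb K$, the curve $C$ is complete and $\deg D>0$. Conversely, all such pairs $(C,D)$ give normal finitely generated domains. The condition $f\in A_1$ means that $D\geqslant0$.

### 3.3. Polynomial rings

We use the following theorems.

- Every retract of $\mathbb A^3$, and hence of $\mathbb A^2$, is an affine space [Na].
- Every closed embedding $\mathbb A^1\to\mathbb A^2$ is $s\mapsto(s,0)$ in suitable coordinates [AM].
- An effective action of an $(n-1)$-dimensional torus on $\mathbb A^n$ is linearizable [BB]. Any $\mathbb Z_{\geqslant0}$-grading of $\mathbb K[\mathbb A^3]$ admits homogeneous coordinates [KR].
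- A locally nilpotent derivation of a polynomial ring has zero divergence and a factorially closed kernel. In two variables it annihilates a coordinate, by Rentschler's theorem. See [Fr].

The next lemma is a special case of a theorem of Abhyankar, Eakin and Heinzer [AEH].

**Lemma 1.** *Let $R$ be a polynomial ring over $\mathbb K$, and let $R\subseteq A\subseteq R[w]$ be a factorial subalgebra containing $dw$ for some nonzero $d\in R$. Then $A=R[Qw]$, where $Q\in R$ divides every such $d$.*

*Proof.* Take a nonzero $Q\in R$ of least degree with $z=Qw\in A$. An irreducible factor $p$ of $Q$ is irreducible in $R[w]$, hence prime in $A$, and it does not divide $z$ in $A$. Since $A\subseteq R[z][Q^{-1}]$, it suffices to show that if $p$ divides $\sum c_iz^i$ in $A$, then $p$ divides all $c_i$ in $R$. Otherwise take the least $j$ with $p\nmid c_j$. Then $p$ divides $c_j+c_{j+1}z+\cdots$ in $A$. Setting $w=0$ gives $p\mid c_j$, a contradiction. ∎

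## 4. Classification results

We start with two families of two-dimensional monoids. Their normal affine members appear in [DZ, Bi].

**(M1)** The monoids $G\times^H\operatorname{Spec}\mathbb K[\Lambda]$. Here $G$ is a semi-abelian surface, $H$ is a closed diagonalizable subgroup such that $G/H$ is an abelian variety, and $\Lambda$ is a finitely generated monoid of characters of $H$ that generates the character group.

**(M2)** The spectra of the algebras $\bigoplus_{(i,j)\in\Lambda}\mathbb K\,t^iz^j$, with the comultiplication given by
$$t\mapsto t\otimes t,\qquad z\mapsto z\otimes1+t^m\otimes z .$$
Here $m\in\mathbb Z$, and $\Lambda\subseteq\mathbb Z\times\mathbb Z_{\geqslant0}$ is a finitely generated monoid generating the group $\mathbb Z^2$. It must contain $(i,j-1)$ and $(i+m,j-1)$ whenever it contains $(i,j)$ with $j>0$.

**Theorem 1.** *Up to passing to the opposite semigroup, every algebraic semigroup $S$ of dimension two is of exactly one of the following types.*

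*(a) $S$ is an algebraic group or a monoid from (M1) or (M2).*

*(b) $S=X\times Y$ with $(x,y)*(x',y')=(x,y')$; one factor may be a point.*

*(c) $S$ is one-sided over a one-dimensional monoid.*

*(d) $x*y=\varphi(x)\varphi(y)$, where $\varphi$ is a retraction of $S$ onto a curve that carries a dominant semigroup structure.*

*(e) The multiplication is a dominant morphism $S\times S\to C$ to a closed curve $C\subset S$ that sends $(C\times S)\cup(S\times C)$ to one point.*

*(f) The multiplication is constant.*

*Conversely, all these data define algebraic semigroups.*

For normal surfaces the data can be made more explicit. Given an effective $\mathbb Q$-divisor $D$ on a smooth curve $C$, put
$$S(C,D)=\operatorname{Spec}_C\bigoplus_{i\geqslant0}\mathcal O_C(\lfloor iD\rfloor)f^i,\qquad \widehat S(C,D)=\operatorname{Spec}\bigoplus_{i\geqslant0}H^0(C,\lfloor iD\rfloor)f^i .$$
In the second formula we require $C$ to be complete and $D\ne0$. The grading and the function $f$ make both surfaces one-sided semigroups over $\mathbb M$.

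**Proposition 2.** *(i) A normal semigroup of type (c) is either $C\times G$ with $(x,g)*(x',g')=(x,gg')$, for a smooth curve $C$ and a one-dimensional group $G$, or one of $S(C,D)$, $\widehat S(C,D)$. The last two families are disjoint, and within each of them the isomorphism classes of semigroups correspond bijectively to those of pairs $(C,D)$.*

*(ii) The multiplications of type (e) on a normal affine surface $S$ are exactly $x*y=\nu(h(x,y))$, where $\nu\colon\mathbb A^1\to S$ is birational onto a curve with ideal $I\subset\mathbb K[S]$, and $0\ne h\in I\otimes I$.*

Call two multiplications on $\mathbb A^n$ *equivalent* if one becomes the other, or its opposite, after a polynomial change of coordinates. In the next two theorems, $a,b,c$ are nonnegative integers and $P,Q$ are nonzero polynomials in one variable.

**Theorem 2.** *Up to equivalence, the associative polynomial multiplications $(x_1,x_2)*(y_1,y_2)$ on $\mathbb A^2$ are exactly the following.*

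- **(P1)** $(x_1+y_1,\ x_2+y_2)$; $\ (x_1y_1,\ x_2y_2)$; $\ (x_1y_1,\ x_1^ay_2+y_1^bx_2)$ *with* $a\geqslant b$.
- **(P2)** $(x_1,\ x_2)$; $\ (x_1,\ y_2)$; $\ (x_1,\ x_2+y_2)$.
- **(P3)** $(x_1y_1,\ x_2y_1^a)$ *with* $a\geqslant1$.
- **(P4)** $(x_1y_1P(y_2),\ x_2)$.
- **(P5)** $(\varphi(x),\,0)$; $\ (\varphi(x)+\varphi(y),\,0)$; $\ (\varphi(x)\varphi(y),\,0)$, *where $\varphi$ is a polynomial with $\varphi(s,0)=s$.*
- **(P6)** $\nu\big(F(x)F(y)H(x,y)\big)$, *where $\nu\colon\mathbb A^1\to\mathbb A^2$ is birational onto a curve with reduced equation $F=0$, and $H$ is any polynomial.*

*The dominant ones are (P1)–(P4). They are pairwise inequivalent, except that $P(s)$ may be replaced by $\lambda P(\mu s+\kappa)$ with $\lambda\mu\ne0$.*

**Example 1.** In (P4), the point $(x_1,x_2)$ is a right unity exactly when $x_1P(x_2)=1$. These semigroups are classified by the configurations of roots of $P$, so they have moduli of any dimension, whereas the plane carries only countably many monoid structures. An instance of (P6) is $x*y=(h^2,h^3)$ with $h=(x_1^3-x_2^2)(y_1^3-y_2^2)$.

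**Theorem 3.** *Every dominant associative polynomial multiplication on $\mathbb A^3$ without unity is equivalent to one of the following. Here $F$ and $R$ are arbitrary polynomials.*

- **(T1)** $(x_1,x_2,x_3)$; $\ (x_1,x_2,y_3)$; $\ (x_1,x_2,x_3+y_3)$; $\ (x_1,x_2+y_2,x_3+y_3)$; $\ (x_1,\ x_2+y_2+F(x_3,y_1),\ y_3)$.
- **(T2)** $(x_1f(y)^a,\ x_2f(y)^b,\ x_3f(y)^c)$, *where $f\ne0$ is homogeneous of degree one for the weights $a,b,c$.*
- **(T3)** $(x_1y_1,\ x_2y_2,\ x_3y_1^ay_2^b)$; $\ (x_1y_1P(y_3),\ x_2y_2Q(y_3),\ x_3)$.
- **(T4)** $(x_1y_1,\ x_2y_1^c,\ x_1^ay_3+y_1^bx_3)$.
- **(T5)** $\Big(x_1y_1P(y_2),\ x_2,\ x_3y_1^bP(y_2)^b+x_1^a\dfrac{P(x_2)^a}{Q(x_2)}\big(Q(y_2)y_3+R(y_2)y_1^b\big)\Big)$, *where $Q\mid P^a$.*
- **(T6)** $(x_1y_1,\ x_2y_1^a,\ x_1^by_3)$.
- **(T7)** $(x_1,\ x_2y_2F(x_3,y_1),\ y_3)$, *where $F\ne0$.*
- **(T8)** $(x_1,\ \Pi y_2,\ \Pi y_3)$, *where $\Pi=x_2P(y_1)+x_3Q(y_1)$.*
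- **(T9)** $\Big(x_1,\ x_2y_2P(y_1),\ x_2^by_3\,Q(x_1)\dfrac{P(y_1)^b}{Q(y_1)}\Big)$, *where $Q\mid P^b$.*

*Conversely, all these multiplications are associative and dominant.*

In Theorem 3, different parameters may give equivalent multiplications.

## 5. Proof of Theorem 1

### 5.1. Monoids

Let $S$ be a monoid, written as in (1). If $H^\circ$ is unipotent, then its orbits in the affine variety $N$ are closed. So $N=H$ and $S=G$.

If $H^\circ$ is a torus, then $G$ is semi-abelian and $H$ is diagonalizable. The $H$-stable subalgebra $\mathbb K[N]\subseteq\mathbb K[H]$ is spanned by characters, and we obtain (M1).

Otherwise $G=H=\mathbb G_a\rtimes\mathbb G_m$ and $S$ is affine. Write the group law as $(z,t)(z',t')=(z+t^mz',tt')$. As in [DZ, Bi, Za], we use the invariance of $\mathbb K[S]\subseteq\mathbb K[t^{\pm1},z]$ under translations on both sides. Right translations by $\mathbb G_m$ give $\mathbb K[S]=\bigoplus t^iV_i$ with $V_i\subseteq\mathbb K[z]$. Left translations by $\mathbb G_a$ show that $V_i$ is stable under $d/dz$, so it is spanned by monomials. The comultiplication is
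$$t^iz^j\mapsto\sum_{l=0}^j\binom jl\,t^{i+ml}z^{j-l}\otimes t^iz^l .$$
It preserves a monomial subalgebra exactly under the condition in (M2).

### 5.2. Dominant semigroups without unity

Apply Corollary 1. Since $M\ne S$, we have $\dim M\leqslant1$. If $M$ is a point, we obtain (b). If $\dim M=1$, then $X$ or $Y$ is a point. Passing to the opposite semigroup if necessary, we obtain (c).

### 5.3. Non-dominant semigroups

If $S_2$ is a point, we have (f). Let $C=S_2$ be a curve. If $S_3$ is a point, we have (e).

Otherwise $S_3=C$. Then $S_4=\overline{S_3S}=\overline{S_2S}=C$, so $C$ is a dominant semigroup. Up to passing to the opposite, there are two cases.

Suppose that $C$ is a monoid with unity $e$. Since $C$ is an ideal, we have $ex=exe=xe$ for all $x\in S$. So $\varphi(x)=ex$ is a retraction onto $C$, and $xy=(ex)(ye)=\varphi(x)\varphi(y)$.

Suppose that $cc'=c$ on $C$. For $x\in S$, consider the morphism $C\to C$, $c\mapsto xc$. Its square is constant, because $x^2\in C$. A non-constant self-map of an irreducible curve is dominant, so this morphism is itself constant. Fix $c_0\in C$. Then $\varphi(x)=xc_0$ is a retraction onto $C$, and
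$$xy=(xy)c_0=x(yc_0)=\varphi(x)=\varphi(x)\varphi(y).$$
In both cases we obtain (d).

### 5.4. The converse and disjointness

Associativity is clear in (a), (b), (c) and (f). In (d), both triple products equal $\varphi(x)\varphi(y)\varphi(z)$. In (e), both equal the distinguished point.

The pair $(\dim S_2,\dim S_3)$ is $(2,2)$ in (a)–(c), and it is $(1,1)$, $(1,0)$, $(0,0)$ in (d), (e), (f), respectively. Among (a)–(c), only (a) has a unity, and only (b) consists of idempotents. Theorem 1 is proved.

## 6. Normal surfaces and the affine plane

*Proof of Proposition 2.* (i) The monoid $M$ is a retract of $S$, so it is a group or $\mathbb M$. If it is a group, then $S=f^{-1}(1)\times M$, as required.

Let $M=\mathbb M$. The map $\rho(x)=x\cdot0$ is a retraction onto a subvariety $Z$ on which $f$ vanishes. So $Z$ is a point or a smooth curve.

We claim that $\rho$ is affine. By Sumihiro's theorem [Su], $S$ is covered by $\mathbb G_m$-stable affine open sets $V$. If $x\cdot0\in V$, then $x\cdot t\in V$ for some $t\ne0$, so $x\in V$. Thus $\rho^{-1}(V\cap Z)$ is the preimage of the affine open set $V\cap Z$ under $\rho|_V$, and it is affine.

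Now apply Section 3.2. If $Z$ is a point, we get $\widehat S(C,D)$. If $Z$ is a curve, the divisors obtained over its affine open subsets glue by uniqueness, and we get $S(Z,D)$.

It remains to see that the semigroup determines the action and the function $f$. For any right unity $e$ we have $f(e)=1$, and $f$ restricts to an isomorphism of monoids $e*S\to\mathbb M$. This isomorphism is unique, since $\mathbb M$ has no nontrivial automorphisms. Finally, $f(x)=f(e*x)$, and the action is right multiplication by $e*S$.

(ii) Since $S\times S$ is normal, the multiplication lifts to a morphism $h$ to the normalization $\widetilde C$. The connected set $(C\times S)\cup(S\times C)$ goes to a finite set, hence to a point.

If the affine curve $\widetilde C$ is not $\mathbb A^1$, it has a non-constant morphism $j$ to $\mathbb G_m$ or to an abelian variety. By the classical theorems of Rosenlicht and Weil, a morphism from a product of irreducible varieties to such a group is a product of morphisms from the factors. Since $j\circ h$ is constant on $\{c\}\times S$ and on $S\times\{c\}$ for $c\in C$, it is constant, a contradiction.

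So $\widetilde C=\mathbb A^1$. After a translation, $h$ lies in the ideal $I\otimes I$ of $(C\times S)\cup(S\times C)$. The converse is immediate. ∎

The following lemma serves for both Theorems 2 and 3.

**Lemma 2.** *In suitable coordinates, a one-sided semigroup on $\mathbb A^n$ over $\mathbb M^{n-1}$ has the product*
$$(x_1y_1,\dots,x_{n-1}y_{n-1},\ x_ny_1^{a_1}\cdots y_{n-1}^{a_{n-1}})\quad\text{or}\quad(x_1y_1P_1(y_n),\dots,x_{n-1}y_{n-1}P_{n-1}(y_n),\ x_n),$$
*where the $a_i\geqslant0$ are not all zero and the $P_i$ are nonzero polynomials.*

*Proof.* The torus of $\mathbb M^{n-1}$ acts effectively, so we may assume that it acts diagonally. The weights lie in $\mathbb Z_{\geqslant0}^{n-1}$. The component $f_i$ of $f$ is nonzero, and its weight is the $i$-th basis vector. So we may assume that $x_i$ has this weight for $i<n$.

If $x_n$ has weight zero, then $f_i=x_iP_i(x_n)$. Otherwise $f_i$ is a linear form in the variables of its weight, and we can take $f_1,\dots,f_{n-1}$ as the first $n-1$ homogeneous coordinates. ∎

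*Proof of Theorem 2.* We go through the types of Theorem 1, using that every one-dimensional retract of $\mathbb A^2$ is a line.

The monoids on $\mathbb A^2$ are (P1) by [ABZ, Bi]; see also [Za, Theorem 2]. Type (b), and type (c) over $\mathbb G_a$, give (P2). Type (c) over $\mathbb M$ gives (P3) and (P4) by Lemma 2. In type (d), choose a parameter on the line in which the product is $s$, $s+s'$ or $ss'$, and rectify the line. This gives (P5). Types (e) and (f) give (P6) by Proposition 2(ii), with $H=0$ in type (f).

It remains to compare the dominant multiplications. The three kinds of monoids have different groups of invertible elements. In the third kind, the non-invertible elements form a line, and $x_1$ is its only reduced equation with value $1$ at the unity. Left and right translations by $x$ act on this line by affine maps with linear parts $x_1^a$ and $x_1^b$. So $a$ and $b$ are determined, and passing to the opposite interchanges them.

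The first two multiplications in (P2) differ by the existence of a one-sided unity. The remaining multiplications have a right unity and no left unity, so an equivalence between them is an isomorphism. Among them, only $(x_1,x_2+y_2)$ has all right translations bijective. Finally, (P3) is $\widehat S(\mathbb P^1,\frac1a[\infty])$ and (P4) is $S(\mathbb A^1,\operatorname{div}P)$, so Proposition 2(i) applies. ∎

## 7. Proof of Theorem 3

Let $S=\mathbb A^3$ be dominant and have no unity. Take $e$, $M$, $X$, $Y$ as in Proposition 1. The retract $M$ is an affine space of dimension at most two. So it is a vector group, or $\mathbb M$, or $\mathbb M^2$, or the monoid $M_{a,b}$ with the product
$$(s_1,s_2)(t_1,t_2)=(s_1t_1,\ s_1^at_2+t_1^bs_2),\qquad a,b\geqslant0 .$$

If $M$ is a group, then $X$ and $Y$ are retracts of $S$, and Corollary 1(a) gives (T1). Otherwise, up to passing to the opposite, either $S$ is one-sided over $M$, or $M=\mathbb M$ and $\dim X=\dim Y=1$.

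A one-sided semigroup over $\mathbb M$ has the form (T2) in homogeneous coordinates. Over $\mathbb M^2$ it has the form (T3) by Lemma 2. Two cases remain.

### 7.1. One-sided semigroups over $M_{a,b}$

We encode the action by a grading and a homogeneous derivation, as is done for monoids in [DZ, Bi, Za]. The elements $(t,0)$ define a $\mathbb Z_{\geqslant0}$-grading of $A=\mathbb K[S]$. The elements $(1,s)$ define a locally nilpotent derivation $\delta$. It is homogeneous of degree $a-b$, since $(t,0)(1,s)=(1,t^{a-b}s)(t,0)$.

From $(t_1,t_2)=(1,t_1^{-b}t_2)(t_1,0)$ we obtain
$$g\big(x\cdot(t_1,t_2)\big)=\sum_{j\geqslant0}\frac{\delta^jg(x)}{j!}\,t_1^{\,i-bj}t_2^{\,j}\qquad\text{for }g\in A_i. \tag{2}$$
The left-hand side is a polynomial in $t_1,t_2$. Therefore
$$\delta^jA_i=0\quad\text{whenever } bj>i. \tag{3}$$
Equivariance and dominance of $f=(f_1,f_2)$ give
$$0\ne f_1\in A_1,\qquad f_2\in A_b,\qquad\delta f_1=0,\qquad\delta f_2=f_1^a .$$

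**Lemma 3.** *There are homogeneous coordinates $x_1,x_2,x_3$ such that $\delta x_1=\delta x_2=0$ and $f_1=px_1$ with $p\in A_0\cap\operatorname{Ker}\delta$.*

*Proof.* Choose homogeneous coordinates. Those of degree one form a basis of $A_1$ over $A_0$. Either this basis has one element, or $A_0$ is a principal ideal domain. So after an $A_0$-linear change we have $f_1=px_1$ with $p\in A_0$. The kernel of $\delta$ is factorially closed, so $\delta p=\delta x_1=0$.

Let $y,z$ be the other coordinates, of degrees $k\leqslant l$. If $k<b$, then $\delta y=0$ by (3), and we are done. If $b=l=0$, then $\delta=x_1^a\partial$ for a locally nilpotent derivation $\partial$ of $\mathbb K[y,z]$, and we apply Rentschler's theorem.

It remains to treat the case $b\leqslant k$, $l>0$. We first show that $f_2$ may be taken as the coordinate $y$. If $b>0$, then $f_2$ is a linear combination of $x_1^b$ and those of $y,z$ that have degree $b$. It is not a multiple of $x_1^b$, as $\delta f_2\ne0$. If $b=0$, then $f_2$ is a non-constant element of $A_0$, so $k=0$ and $A_0=\mathbb K[y]$. The derivative $f_2'(y)$ divides $\delta f_2=f_1^a$, so it lies in $\mathbb K[y]\cap\operatorname{Ker}\delta=\mathbb K$. Thus $f_2$ is linear in $y$.

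In both cases $A_0\cap\operatorname{Ker}\delta=\mathbb K$. So we may assume that $f_1=x_1$, $f_2=y$ and $\delta y=x_1^a$. The divergence of $\delta$ vanishes, so $\delta z\in\mathbb K[x_1,y]$. If a monomial $x_1^iy^j$ occurs in $\delta z$, then $\delta^{j+1}z\ne0$. By homogeneity and (3),
$$i=l+a-b(j+1)\geqslant a .$$
Hence $\delta z=\delta H$ for some $H\in\mathbb K[x_1,y]$ homogeneous of degree $l$. Take $x_2=z-H$ and $x_3=y$. ∎

In these coordinates $\delta=h\,\partial/\partial x_3$ with $0\ne h\in\mathbb K[x_1,x_2]$. So $f_2=Qx_3+r$, where $Q,r\in\mathbb K[x_1,x_2]$ and $Qh=f_1^a$. By (3), we have $\deg x_3\geqslant b$. Since $\deg f_2=b$, it follows that $\deg x_3=b$ and $Q\in A_0$. Put $c=\deg x_2$. Formula (2) gives
$$x*y=\big(x_1f_1(y),\ x_2f_1(y)^c,\ x_3f_1(y)^b+h(x)f_2(y)\big). \tag{4}$$

If $c>0$, then $p$ and $Q$ are constants. Taking $f_1,f_2$ as $x_1,x_3$, we obtain (T4). If $c=0$, then $p=P(x_2)$, $Q=Q(x_2)$, $r=R(x_2)x_1^b$ and $h=x_1^aP^a/Q$. This is (T5).

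### 7.2. The case $M=\mathbb M$ and $\dim X=\dim Y=1$

The retracts $Se$ and $eS$ contain $XG$ and $GY$ as open subsets, so they are planes. Right and left multiplication by $M$, respectively, define gradings of $A=\mathbb K[Se]$ and $B=\mathbb K[eS]$.

For $\xi\in Se$ and $\eta\in eS$, put $\pi(\eta,\xi)=\eta\xi\in M=\mathbb K$. Then $\pi\in B_1\otimes A_1$ and $\pi(e,e)=1$. In particular, $A_1$ and $B_1$ are nonzero, so we can choose coordinates with
$$A=\mathbb K[\alpha,u],\quad B=\mathbb K[\beta,v],\qquad\deg\alpha=\deg\beta=1,\quad\deg u=a,\quad\deg v=b .$$

The product map $Se\times eS\to S$ is dominant, and $(\xi t)\eta=\xi(t\eta)$ for $t\in M$. This gives an inclusion
$$\mathbb K[S]\subseteq\Sigma=\bigoplus_{i\geqslant0}A_i\otimes B_i .$$
The multiplication of $S$ is determined by
$$(\xi\eta)(\xi'\eta')=\xi\,\pi(\eta,\xi')\,\eta'. \tag{5}$$
For $g\in A_i$, $h\in B_i$, $\xi_0\in Se$ and $\eta_0\in eS$, the functions $s\mapsto g(s\xi_0)$ and $s\mapsto h(\eta_0s)$ are regular on $S$. Thus
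$$g(\xi)\,\pi(\eta,\xi_0)^i\in\mathbb K[S],\qquad\pi(\eta_0,\xi)^i\,h(\eta)\in\mathbb K[S]. \tag{6}$$

*Case 1: $a,b>0$.* If the tensor $\pi$ has rank two, then $a=b=1$, and (6) gives $A_1\otimes B_1\subseteq\mathbb K[S]$. Then $S=\operatorname{Spec}\Sigma$ is a singular quadric cone, which is impossible. So we may assume that $\pi=\beta\otimes\alpha$ and $\alpha(e)=\beta(e)=1$. Subtracting multiples of $\alpha^a$ and $\beta^b$, we arrange that $u(e)=v(e)=0$.

By (6), the functions $t=\alpha\beta$, $p=u\beta^a$ and $q=\alpha^bv$ are regular on $S$. Also $\Sigma\subseteq\mathbb K[t^{\pm1},p,q]$. So $\psi=(t,p,q)\colon S\to\mathbb A^3$ is an isomorphism over $\{t\ne0\}$, and its Jacobian is $\lambda t^j$ with $\lambda\in\mathbb K^\times$.

The restrictions of $\psi$ to $Se$ and $eS$ are $(\alpha,u,0)$ and $(\beta,0,v)$. Hence $d\psi$ is surjective at the point $0\in M$, where $t$ vanishes. It follows that $j=0$. By Zariski's main theorem, the étale birational map $\psi$ is an open embedding. It is onto, since otherwise the complement of its affine image would be a hypersurface, whose equation would give a non-constant invertible function on $S$. In the coordinates $t,p,q$, formula (5) becomes (T6).

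*Case 2: $ab=0$.* Passing to the opposite if necessary, assume that $a=0$. Then $\Sigma=\mathbb K[u,t,w]$ with $t=\alpha\beta$ and $w=\alpha^bv$. Write $\pi=\alpha\,\Pi(\beta,v;u)$, where $\Pi\ne0$ is homogeneous of degree one in $\beta,v$. Formula (5) reads
$$(u,t,w)*(u',t',w')=(u,\ \Pi t',\ \Pi^bw'),\qquad\Pi=\Pi(t,w;u'). \tag{7}$$
By (6), the algebra $\mathbb K[S]$ contains
$$u,\qquad\Pi(t,w;\lambda),\qquad\Pi(\eta_0;u)\,t,\qquad\Pi(\eta_0;u)^b\,w$$
for all $\lambda\in\mathbb K$ and $\eta_0\in eS$.

Let $b=0$. Then $\Pi=tF(w,u')$, and $\mathbb K[S]$ contains $u$, $w$, $d_1(u)t$ and $d_2(w)t$ for some nonzero polynomials $d_1,d_2$. As $d_1(u)$ and $d_2(w)$ are coprime, Lemma 1 gives $\mathbb K[S]=\Sigma$. We obtain (T7).

Let $b>0$. Then $\Pi=tP_1(u')+wP_2(u')$, where $P_2=0$ unless $b=1$. If $P_1$ and $P_2$ are linearly independent, then $t,w\in\mathbb K[S]$, and we obtain (T8). Otherwise a linear change of $\beta,v$ gives $\Pi=tP(u')$. Then $\mathbb K[S]$ contains $u$, $t$ and $P(u)^bw$. By Lemma 1, it equals $\mathbb K[u,t,Q(u)w]$ with $Q\mid P^b$. In these coordinates, (7) is (T9).

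### 7.3. The converse

The multiplications (T1) and (T6) are visibly associative. Those in (T2)–(T5) are one-sided. For (T4) and (T5), the action of $M_{a,b}$ is
$$x\cdot t=(x_1t_1,\ x_2t_1^c,\ x_3t_1^b+h(x)t_2),$$
as in (4), and $f$ is equivariant because $Qh=f_1^a$.

Formula (7) is associative since $\Pi$ is homogeneous of degree one. This covers (T7) and (T8), and also (T9), which is birationally conjugate to (7). Dominance is clear from the formulas. Theorem 3 is proved.
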